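\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem 1.1}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Symplectomorphism groups and Koszul duality]{The homotopy Lie algebra of symplectomorphism groups of 3-fold blow-ups of $S^2\times S^2$ via Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group of homologically trivial symplectomorphisms of the monotone $S^2\times S^2$ blown up with capacities $c_1>c_2>c_3$, where $c_1+c_2<1$. Anjos and Eden gave a presentation of $\pi_*(G)\otimes\Q$ by nine circle actions and quadratic relations. We give a short proof: $BG$ is the homotopy quotient of an explicit variety by a torus, and its cohomology is a Koszul algebra. The proof covers all these capacities, and it shows that the statement needs a correction. The nine actions always generate, but the list of relations is correct exactly when $c_1+c_2+c_3<1$ and $c_2+c_3<c_1$. We give the presentation in the other three chambers as well.
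\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{Gro} showed that the homologically trivial symplectomorphisms of the monotone $S^2\times S^2$ form a group equivalent to $SO(3)\times SO(3)$. Abreu and McDuff \cite{AM} treated the other forms on this manifold. One blow-up was studied by Lalonde and Pinsonnault \cite{LP,Pin}, and two by Anjos and Pinsonnault \cite{AP}. For three blow-ups, the group was shown to be connected in \cite{LLW}, and its homotopy Lie algebra is the subject of the paper \cite{AE} of Anjos and Eden. Their argument lists the configurations of $J$-holomorphic spheres, inflates case by case, and extracts relations from the graphs of circle actions. The aim here is to obtain the Lie algebra from a single cohomology ring instead.

For $0\le n\le3$, let $M_n$ be the $n$-fold blow-up of $S^2\times S^2$, with the usual basis $B,F,E_1,\dots,E_n$ of $H_2(M_n)$. We identify homology with cohomology. Fix capacities with
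\begin{equation}\label{range}
c_1>c_2>c_3>0,\qquad c_1+c_2<1,
\end{equation}
which is the range considered in \cite{AE}, and put $w_n=B+F-\sum_{i\le n}c_iE_i$. Let $G_n$ be the group of homologically trivial symplectomorphisms of a form in the class $w_n$, and let $G=G_3$. The Samelson product makes $\pi_*(G)\otimes\Q$ a graded Lie algebra. Let $k\in\{0,1,2,3\}$ be the number of classes of area $\le0$ among
\begin{equation}\label{three}
F-E_1-E_2-E_3,\qquad E_1-E_2-E_3,\qquad B-E_1-E_2-E_3 .
\end{equation}

\begin{theorem}\label{main}
The group $G$ is connected. The Lie algebra $\pi_*(G)\otimes\Q$ is generated by nine circle actions (Section \ref{gens}), which form a basis of $\pi_1(G)\otimes\Q\cong\Q^9$. It is defined by $31-k$ quadratic relations (Section \ref{proof}), and $\pi_2(G)\otimes\Q\cong\Q^{14+k}$. For $k=0$ this is the presentation of \cite{AE}.
\end{theorem}

\begin{remark}
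Theorem 1.1 of \cite{AE} asserts the presentation for $k=0$ throughout the range \eqref{range}. It is therefore false as stated when $k>0$. The values $k=0,1,2,3$ all occur, for instance at $c=(.5,.2,.1)$, $(.3,.2,.15)$, $(.7,.25,.2)$ and $(.45,.4,.35)$. The faulty step is the claim, in the proof of \cite[Theorem 3.2]{AE}, that the set of tamed almost complex structures does not depend on $c$. A structure with a sphere in one of the classes \eqref{three} cannot be tamed once that class has area $\le 0$.
\end{remark}

Our model for $BG$ is the following. Let $X$ be the toric surface, with compact torus $T=T^2$, whose fan has rays
\[
\nu_1=(1,0),\quad \nu_2=(0,1),\quad \nu_3=(-1,1),\quad \nu_4=(-1,0),\quad \nu_5=(0,-1).
\]
Then $X=M_1$, and its invariant curves $D_1,\dots,D_5$ have classes $B$, $F-E_1$, $E_1$, $B-E_1$, $F$. Let $Y$ be the blow-up of $X\times X$ along the diagonal. A point of $Y$ is a pair $(p_2,p_3)$ with $p_2\in X$ and $p_3\in\mathrm{Bl}_{p_2}X$, so $Y$ parametrizes complex surfaces diffeomorphic to $M_3$. For $i=2,3,4$, let $Z_i\subset Y$ be the proper transform of $D_i\times D_i$. These are three disjoint smooth surfaces. The surface parametrized by a point of $Z_i$ contains a sphere in the class $D_i-E_2-E_3$, and these are the classes \eqref{three}. Put
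\[
\Theta=\{\,i\in\{2,3,4\}: w_3\cdot(D_i-E_2-E_3)\le0\,\},\qquad U=Y\setminus\bigcup_{i\in\Theta}Z_i .
\]
Thus $|\Theta|=k$. We have $2,4\in\Theta$ when $c_1+c_2+c_3\ge1$, and $3\in\Theta$ when $c_2+c_3\ge c_1$.

\begin{theorem}\label{model}
The family of surfaces parametrized by $U$ induces a weak equivalence $U_{hT}=ET\times_TU\to BG$.
\end{theorem}

Several ideas come from earlier work. The comparison of a blow-up with a marked point is due to Lalonde and Pinsonnault \cite{LP}. McDuff introduced the use of all structures tamed in a given class \cite{McD1}, and studied the family obtained by blowing up the diagonal \cite{McD2}. Comparisons with complex moduli appear in \cite{AGK} and, closest to Theorem \ref{model}, in the work of Anjos, K\k{e}dra and Pinsonnault on balls in $\mathbb{CP}^2$ \cite{AKP1,AKP2}. Walls given by $(-3)$-spheres are part of the stability theory of \cite{ALLP}, and one is visible for four balls in \cite{AKP1}. For Koszul duality in rational homotopy theory see Berglund \cite{Ber}. Dotsenko \cite{Dot} applied it in a similar way to $\overline{\mathcal M}_{0,n}$. We use no result of \cite{AE} or \cite{AP} and no stability theorem. The only symplectomorphism group taken as known is Gromov's.

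\subsubsection*{Organization of the paper}
Section \ref{curves} decides when a blown-up almost complex structure is tame. Section \ref{type} proves Theorem \ref{model}, computes $H^*_T(U)$, and deduces Theorem \ref{main}. Section \ref{appl} records the Pontryagin ring.

\section{The structure of $J$-holomorphic curves}\label{curves}

\subsection{Standard facts}
A class on $M_n$ is \emph{admissible} if it equals $w_n$ for some capacities satisfying \eqref{range}. An almost complex structure is \emph{$w$-tame} if it is tamed by a symplectic form in the class $w$. This condition is $C^0$-open, and the forms in question make up a convex set. Besides the adjunction formula and positivity of intersections, we use the following results.

\begin{itemize}
\item[(F1)] Two symplectic forms on $M_n$ in the same admissible class differ by a homologically trivial diffeomorphism (\cite{LM,LL}; see \cite[Sections 1 and 2.2]{ALLP}).
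\item[(F2)] If $J$ is tamed by such a form, each exceptional class $E_i$, $B-E_i$, $F-E_i$ is represented by a stable $J$-curve of genus zero. An embedded $J$-sphere of square $-1$ is unique in its class and varies smoothly with $J$ \cite{MS}.
\item[(F3)] (Inflation.) Let $J$ be $w$-tame, and let $A$ be an embedded $J$-curve with $A^2\le0$. If $t\ge0$ and $(w+tA)\cdot A>0$, then $J$ is $(w+tA)$-tame (\cite{McD1,Bus}; a complete proof is in \cite[Section 3]{CPP}).
\item[(F4)] If $J_m\to J$ uniformly, then $J_m$-spheres of bounded area subconverge to a stable $J$-curve. If there is no bubbling, the convergence is in $W^{1,p}$ for all $p<\infty$ \cite[Theorem 1]{IS}. If moreover the $J_m$ are bounded in $C^1$, the elliptic estimate \cite[Proposition B.4.9]{MS} gives a $W^{2,p}$ bound, so the convergence is in $C^1$.
\end{itemize}

\subsection{Vertical spheres}
Write $E_I=\sum_{i\in I}E_i$. We call the classes
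\[
B-E_I,\qquad F-E_I,\qquad E_i-E_I\quad(I\subset\{i+1,\dots,n\})
\]
\emph{vertical}. Adjunction arguments like the next one appear in \cite{Pin,AP,AE}.

\begin{lemma}\label{vertical}
Let $J$ be $w_n$-tame. Every component of a stable $J$-curve of genus zero in a vertical class covers an embedded sphere in a vertical class.
\end{lemma}

\begin{proof}
Let $A=pB+qF+\sum s_iE_i$ be the class of a simple $J$-sphere. Adjunction and positivity of area give
\[
\sum s_i(s_i+1)\le2(1-p)(1-q),\qquad p+q+\sum c_is_i>0 .
\]
Suppose $p<0$. Then $q\le1$. If $q=1$, every $s_i$ is $0$ or $-1$ and the area is not positive. So $q\le0$. Put $m=-p-q\ge1$. Then $\sum s_i(s_i+1)\le\frac12(m+2)^2$ and $\sum c_is_i>m$. The vector $c$ lies in the simplex with vertices $0$, $(1,0,0)$, $(\frac12,\frac12,0)$, $(\frac12,\frac12,\frac12)$. Hence either $s_1\ge m+1$ or $\sum\max(s_i,0)\ge2m+1$. Accordingly, $\sum s_i(s_i+1)$ is at least $(m+1)(m+2)$ or at least $\frac13(2m+1)^2+2m+1$. Both exceed $\frac12(m+2)^2$. This contradiction shows that $p\ge0$, and likewise $q\ge0$.

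A vertical class has $p=0$ or $q=0$, so the same holds for all components of the stable curve. Say $p=0$. The two inequalities leave two cases. Either $q=1$ and all $s_i\in\{0,-1\}$, or $q=0$, one $s_i$ equals $1$, and the others lie in $\{0,-1\}$. Since the $c_i$ decrease and the area is positive, $A$ is vertical. Equality holds in adjunction, so the sphere is embedded.
\end{proof}

\begin{corollary}\label{rigid}
Let $J$ be $w_n$-tame. A stable $J$-curve of genus zero in one of the classes $B-E_1-\dots-E_n$, $F-E_1-\dots-E_n$ or $E_i-E_{i+1}-\dots-E_n$ is an embedded sphere.
\end{corollary}

\begin{proof}
Order the basis as $B,F,E_1,\dots,E_n$. Every vertical class has leading coefficient $1$. So exactly one component, of multiplicity one, has the same leading term as the given class. The other components add up to some $-E_I$. This has area $\le0$, so there are none.
\end{proof}

By (F2), the class $E_n$ is therefore always represented by a unique embedded sphere. These spheres are isotopic for all $J$ tamed by a given form, so by (F1) contracting one gives $M_{n-1}$. In the same way, on $M_1$ the classes of $D_2,D_3,D_4$ are always represented by a chain of embedded spheres $D_2^J,D_3^J,D_4^J$ meeting transversally.

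\subsection{Tame structures and blow-ups}
The next lemma is a special case of Zhang's almost K\"ahler Nakai--Moishezon theorem \cite{Zha}. Here it has a direct proof.

\begin{lemma}\label{inflate}
Let $n\ge1$, and let $J$ be $w'$-tame for some admissible class $w'$ on $M_n$. If $n\le2$, then $J$ is $w_n$-tame. If $n=3$, then $J$ is $w_3$-tame if and only if it has no sphere in a class $D_i-E_2-E_3$ with $i\in\Theta$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume it holds. By \eqref{range}, the only vertical classes on which $w_n$ can fail to be positive are the classes \eqref{three}. So $w_n$ is positive on every vertical $J$-sphere. With $t_i=c_i/(c_1+\dots+c_n)$ we have
\[
w_n=\sum_{i\le n}\big(t_i(B-E_i)+t_i(F-E_i)+(2t_i-c_i)E_i\big).
\]
The coefficients are positive, and the classes span $H_2(M_n)$. So for small $\epsilon>0$, the class $w_n-\epsilon w'$ is also a positive combination of them. By (F2) and Lemma \ref{vertical},
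\[
w_n-\epsilon w'=\sum_j m_jA_j,
\]
where $m_j>0$ and the $A_j$ are embedded vertical $J$-spheres. In particular $A_j^2\le0$.

Every class on the segment from $\epsilon w'$ to $w_n$ is positive on all the $A_j$. Travel from $\epsilon w'$ to $w_n$ by adding the classes $m_jA_j/N$ in turn, $N$ times over. For large $N$ this path stays close to the segment, so (F3) applies at each step.
\end{proof}

The passage between taming forms on a manifold and on its blow-up goes back to McDuff and Polterovich \cite{MP}.

\begin{lemma}\label{blow}
Let $J$ be an almost complex structure on $M_{n-1}$ that is integrable near $p$, and let $\tilde J$ be its blow-up at $p$. Then $\tilde J$ is $w_n$-tame if and only if $J$ is $w_{n-1}$-tame and, in case $n=3$, the point $p$ lies on no $J$-sphere in a class $D_i-E_2$ with $i\in\Theta$.
\end{lemma}

\begin{proof}
Let $E$ be the exceptional curve. If $J$ is $w_{n-1}$-tame, pull back a taming form and add a small multiple of a closed form that is dual to $-E$ and equals the pulled-back Fubini--Study form near $E$. This shows that $\tilde J$ is $(w_{n-1}-\epsilon E_n)$-tame. The $\tilde J$-spheres in the class $D_i-E_2-E_3$ are the proper transforms of the $J$-spheres in the class $D_i-E_2$ through $p$. By Lemma \ref{inflate}, it only remains to show that $J$ is $w_{n-1}$-tame whenever $\tilde J$ is $w_n$-tame.

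Let $\omega$ tame $\tilde J$, with $[\omega]=w_n$. Identify a neighbourhood of $E$ with one of the zero section of $\mathcal O(-1)$. Choose a Hermitian norm $r$ on this bundle whose curvature is proportional to $\omega|_E$, and put $\psi=c_n\log r^2+r^2$. Then $\omega_1=\frac{i}{2\pi}\partial\bar\partial\psi$ extends to a K\"ahler form near $E$, with the same restriction to $E$ as $\omega$. So $\omega-\omega_1=d\theta$ with $\theta=O(r)$. Take a cutoff function $\chi(r)$ that is $0$ near $E$ and $1$ outside a small neighbourhood of $E$, with $|r\chi'|\le\delta$. For small $\delta$, the form
\[
\omega_1+d(\chi\theta)=(1-\chi)\omega_1+\chi\omega+O(\delta)
\]
tames $\tilde J$. We may thus assume that $\omega=\omega_1$ near $E$.

Downstairs, $\psi$ is strictly plurisubharmonic on a punctured ball around $p$ and tends to $-\infty$ at $p$. Replace it by its regularized maximum with $|z|^2-N$, for a holomorphic chart $z$ and large $N$. This gives a smooth form that tames $J$ and equals $\omega$ outside a ball. Its class is $w_{n-1}$.
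\end{proof}

\section{Homotopy type of symplectomorphism groups}\label{type}

\subsection{The classifying space}
A \emph{family of type $n$} over a compact manifold $S$ is a smooth $M_n$-bundle, with homologically trivial structure group, together with a fibrewise $w_n$-tame $J$. Two families over a closed manifold $S$ are \emph{concordant} if they are the ends of a family over $S\times[0,1]$. Fibrewise taming forms for a given $J$ are a contractible choice, and so is a tame $J$ for given forms. By (F1) and Moser's theorem, the concordance classes of families of type $n$ therefore form the set $[S,BG_n]$.

The space $U$ makes sense for every $w_1$-tame $J$ on $M_1$. Let $Y_J$ be $M_1\times M_1$ with the diagonal replaced by $\mathbb P(TM_1,J)$. Let $U_J$ be the complement of the proper transforms of $D^J_i\times D^J_i$ for $i\in\Theta$. In a family of type $1$, the spaces $U_J$ form a locally trivial bundle. To see this, take a fibrewise connection for which the spheres $D_i^J$ are totally geodesic. Its exponential map gives $Y_J$ a smooth structure in which the proper transforms are disjoint submanifolds, and Ehresmann's theorem applies.

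We compare three kinds of families:
\begin{itemize}
\item[$\cF_3$:] families of type $3$;
\item[$\cF_2$:] families of type $2$, with a section $p_3$ that avoids the $J$-spheres in the classes $D_i-E_2$, $i\in\Theta$;
\item[$\cF_1$:] families of type $1$, with a section $(p_2,p_3)$ of the bundle of the spaces $U_J$.
\end{itemize}
The conditions on the sections are open, so continuous sections can be smoothed whenever this is needed.

In a family of type $n$, let $\Sigma$ be either the family of spheres in the class $E_n$ or the marked section $p_{n+1}$. A \emph{linearization} along $\Sigma$ consists of a fibrewise holomorphic structure on the normal bundle $L$ of $\Sigma$ and a germ of a fibrewise holomorphic tubular neighbourhood of $\Sigma$ modelled on $L$. For a section, this is a family of holomorphic charts. The total space of a line bundle $L$ of degree $-1$ on a sphere is canonically the blow-up of the vector space $H^0(L^*)^*$ at the origin. So blowing up and blowing down exchange the two kinds of linearization.

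\begin{lemma}\label{linear}
For families in $\cF_1$, $\cF_2$ or $\cF_3$, for families of type $1$, and for families of type $0$ with a section $p_1$, forgetting a linearization along $\Sigma$ is a bijection on concordance classes.
\end{lemma}

\begin{proof}
It suffices to deform any family to a linearized one, relative to a closed subset of the base near which a linearization is already given. Applied to $S$ this gives surjectivity, and applied to $S\times[0,1]$ it gives injectivity.

Choose a fibrewise $\bar\partial$-operator on $L$, and a tubular neighbourhood whose derivative along $\Sigma$ is complex linear, both extending the given ones. They define an integrable structure $J'$ near $\Sigma$ that equals $J$ along $\Sigma$. The $(0,1)$-vectors of $J'$ form the graph, over those of $J$, of a tensor $\mu=O(r)$, where $r$ is the distance to $\Sigma$. Let $\chi$ be a bump function equal to $1$ near $0$. For $0\le t\le1$, let $J^\epsilon_t$ be the structure defined by the tensor $t\chi(r/\epsilon)\mu$. Then $J^\epsilon_0=J$, the structure $J^\epsilon_1$ is linearized, and $J^\epsilon_t=J$ along $\Sigma$. For small $\epsilon$, nothing changes over the given closed subset. As $\epsilon\to0$, the $J_t^\epsilon$ converge uniformly to $J$ and stay bounded in $C^1$. In particular they are $w_n$-tame for small $\epsilon$.

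Suppose the condition on the sections failed for a sequence $\epsilon\to0$, at points of the base that we may assume to converge. We would get spheres in a fixed class, $D_i-E_2$ for $\cF_2$ and $D_i$ for $\cF_1$. By Corollary \ref{rigid} they cannot bubble. By (F4) they subconverge in $C^1$ to an embedded $J$-sphere. For $\cF_2$, this sphere contains $p_3$. For $\cF_1$, it contains $p_2$, and its proper transform contains $p_3$ because the convergence is in $C^1$. Either conclusion contradicts the condition for $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
By Lemma \ref{blow}, the surfaces parametrized by $U$ are $w_3$-tame. Choose fibrewise taming forms and average them over $T$. This gives a symplectic bundle over $U_{hT}$, classified by a map $\Phi\colon U_{hT}\to BG$. The space $U_{hT}$ is simply connected, because $Y$ is and the $Z_i$ have real codimension $4$. A map out of a simply connected space is a weak equivalence if it is bijective on $[S,-]$ for all closed manifolds $S$, as one sees by taking points and spheres.

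By Lemma \ref{blow}, blowing up gives the following identifications:
\begin{align*}
\text{type $0$, linearized along a section $p_1$}\ &\longleftrightarrow\ \text{type $1$, linearized along $E_1$},\\
\text{$\cF_1$, linearized along $p_2$}\ &\longleftrightarrow\ \text{$\cF_2$, linearized along $E_2$},\\
\text{$\cF_2$, linearized along $p_3$}\ &\longleftrightarrow\ \text{$\cF_3$, linearized along $E_3$}.
\end{align*}
For the second line, note that the spheres in the class $D_i-E_2$ are the proper transforms of those $D_i^J$ that contain $p_2$. By Lemma \ref{linear}, we may drop the linearizations on passing to concordance classes.

Gromov's theorem \cite{Gro} says that $K=SO(3)\times SO(3)\to G_0$ is a weak equivalence. So families of type $0$ with a section are classified by $(S^2\times S^2)_{hK}=BT$. The first line then shows that the action of $T$ on $X$ induces a weak equivalence $BT\to BG_1$, a result of \cite{LP}. Hence every family of type $1$ can be deformed to a bundle with fibre $X$ and structure group $T$, relative to a part of the base where it already has this form. Sections of the bundle of the $U_J$ follow the deformation, by homotopy lifting. So the concordance classes in $\cF_1$ form the set $[S,U_{hT}]$.

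The last two lines now give a bijection $[S,U_{hT}]\to[S,BG]$. It is given by blowing up $p_2$ and then $p_3$, so it is induced by $\Phi$.
\end{proof}

\subsection{The cohomology ring}
Cohomology has rational coefficients. All the rings below are evenly graded, and we halve their degrees. A graded module $V$ over such a ring $R$ is \emph{linear} if $\Tor^R_j(V,\Q)$ is concentrated in degree $j$ for all $j$. The ring is \emph{Koszul} if $\Q$ is linear. We need two standard facts.

\begin{itemize}
\item[(K1)] Let $\fa\subset\fb$ be homogeneous ideals in a polynomial ring $P$ with a monomial order. Suppose that $\ini\fa$ is generated by quadratic monomials, and that $\ini\fb$ is generated by $\ini\fa$ and some variables. Then $P/\fb$ is a linear $P/\fa$-module. In particular $P/\fa$ is Koszul. (The monomial case is in \cite[Section 3]{CDR}. Graded Betti numbers can only grow on passing to initial ideals \cite[Section 3]{BC}.)
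\item[(K2)] If $R$ is Koszul and an ideal $\fz$ is a linear module shifted to start in degree $2$, then $R/\fz$ is Koszul \cite[Theorem 3.2]{CDR}.
\end{itemize}

\begin{proposition}\label{koszul}
The ring $R=H^*_T(Y)$ is a quotient of a polynomial ring in $9$ variables by $14$ independent quadrics. The ring $H^*_T(U)$ is the quotient of $R$ by the $k$ independent classes $[Z_i]$, $i\in\Theta$, and it is Koszul.
\end{proposition}

\begin{proof}
The map $Y\to X$, $(p_2,p_3)\mapsto p_2$, is a bundle with fibre $M_2$. The class $B+2F+2E_1$ has square zero, and its products with $D_2,D_3,D_4$ are $3,-2,4$. Take it as the first element of a basis $\alpha_1,\alpha_2,\alpha_3$ of $H^2(X)$ and of a basis $\beta_1,\dots,\beta_4$ of $H^2(M_2)$, with $\alpha_1\alpha_2\ne0$ and $\beta_1\beta_2\neq0$. Lift the $\alpha_j$ to $H^2_T(X)$ and the $\beta_j$ to $H^2_T(Y)$. By Leray--Hirsch, $R$ is free over $H^*(BT)=\Q[u_1,u_2]$, with basis the products
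\begin{equation}\label{basis}
\{1,\alpha_1,\alpha_2,\alpha_3,\alpha_1\alpha_2\}\cdot\{1,\beta_1,\beta_2,\beta_3,\beta_4,\beta_1\beta_2\}.
\end{equation}
Write $R=P/\fa$, where $P$ has the degree reverse lexicographic order with
\[
\beta_4>\beta_3>\beta_2>\beta_1>\alpha_3>\alpha_2>\alpha_1>u_2>u_1 .
\]
In $R$, a quadratic monomial in the $\beta_j$ equals a multiple of $\beta_1\beta_2$ plus terms involving the $\alpha_j$ or $u_j$. For $\beta_1^2$ the multiple is zero. So the nine such monomials other than $\beta_1\beta_2$ lie in $\ini\fa$. Likewise, so do the five quadratic monomials in the $\alpha_j$ other than $\alpha_1\alpha_2$. The monomials divisible by none of these fourteen are the products of \eqref{basis} with monomials in $u_1,u_2$, and they form a basis of $R$. Hence the fourteen monomials generate $\ini\fa$. This proves the first claim, and $R$ is Koszul by (K1).

The surface $Z_i$ is a sphere bundle over $D_i$, with fibre in the class $D_i-E_2$. So $H^*_T(Z_i)$ is free over $\Q[u_1,u_2]$ with basis $\{1,\alpha_1\}\cdot\{1,\beta_1\}$, and we can write it as $P/\fb$. In this ring each of $\alpha_2,\alpha_3,\beta_2,\beta_3,\beta_4$ is a combination of smaller variables. Comparing bases again, we see that $\ini\fb$ is generated by $\ini\fa$ and these five variables. By (K1), $H^*_T(Z_i)$ is a linear $R$-module.

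Finally, consider the Gysin map $\bigoplus_{i\in\Theta}H^*_T(Z_i)\to R$. Its composite with restriction to the disjoint surfaces $Z_i$ is multiplication by their equivariant Euler classes. The fixed points of $T$ in $Y$ are isolated, so these classes are nonzero at every fixed point. By localization they are not zero divisors, and the Gysin map is injective. Its image $\fz$ is generated by the $[Z_i]$, and the Gysin sequence gives $H^*_T(U)=R/\fz$. Now apply (K2).
\end{proof}

\subsection{The generators}\label{gens}
By Theorem \ref{model}, $\pi_1(G)\otimes\Q=H_2(U_{hT})=H_2(Y_{hT})$. A fixed point $(p_2,p_3)\in U$ gives a toric structure on $(M_3,w_3)$. Its polygon is obtained by cutting two corners from the pentagon with inward normals $\nu_1,\dots,\nu_5$. The restriction of $\Phi$ to this fixed point is the map $BT\to BG$ induced by the toric action, since invariant taming forms make up a convex set. So a fixed point and a vector $\lambda\in\mathbb Z^2=\pi_1(T)$ determine a circle action and a class in $H_2(Y_{hT})$.

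Let $a_i,b_i\in H^2_T(Y)$ be the pull-backs of $[D_i]$ from the first and second factors of $X\times X$. Let $e$ be the class of the exceptional divisor of $Y$. An invariant divisor pairs with a circle action as the weight of its line bundle at the fixed point. At the vertex $v_{ij}=D_i\cap D_j$, write $\lambda=s\nu_i+t\nu_j$. The weights of $D_i$ and $D_j$ are then $s$ and $t$, and the other weights vanish. The same rule applies on $\mathrm{Bl}_{v_{ij}}X$, where $e$ restricts to the curve $E_2$ with ray $\nu_i+\nu_j$. (The opposite sign convention would negate all the generators, which does not affect quadratic relations.)

Here are the nine generators of \cite{AE} and their pairings.
\[
\begin{array}{c|c|c|c|c|l}
 &\text{name in \cite{AE}}&\lambda&p_2&p_3&\text{nonzero pairings}\\ \hline
x_0&x_{1,1}&(1,0)&v_{51}&v_{45}&a_1=1,\ b_4=-1\\
x_1&x_{1,2}&(1,0)&v_{51}&E_2\cap\tilde D_5&a_1=b_1=e=1\\
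x_2&x_{1,4}&(1,0)&v_{51}&v_{12}&a_1=b_1=1\\
x_4&x_{2,1}&(1,0)&v_{45}&v_{51}&a_4=-1,\ b_1=1\\
y_0&y_{1,4}&(0,1)&v_{51}&v_{12}&a_5=-1,\ b_2=1\\
y_2&y_{1,1}&(0,1)&v_{51}&v_{45}&a_5=b_5=-1\\
y_3&y_{1,6}&(0,1)&v_{51}&v_{34}&a_5=b_4=-1,\ b_3=1\\
y_4&y_{5,1}&(0,1)&v_{12}&v_{51}&a_2=1,\ b_5=-1\\
z&y_{3,1}-x_{3,1}&(-1,1)&v_{34}&v_{51}&a_3=1,\ b_1=b_5=-1
\end{array}
\]
Each of these fixed points lies in $U$, because $v_{51}\notin D_2\cup D_3\cup D_4$. On the element with coordinates $\xi_0,\xi_1,\xi_2,\xi_4,\eta_0,\eta_2,\eta_3,\eta_4,\zeta$ with respect to these nine classes, the divisors take the values
\begin{equation}\label{coords}
\begin{gathered}
a_1=\xi_0+\xi_1+\xi_2,\quad a_2=\eta_4,\quad a_3=\zeta,\quad a_4=-\xi_4,\quad a_5=-\eta_0-\eta_2-\eta_3,\quad e=\xi_1,\\
b_1=\xi_1+\xi_2+\xi_4-\zeta,\quad b_2=\eta_0,\quad b_3=\eta_3,\quad b_4=-\xi_0-\eta_3,\quad b_5=-\eta_2-\eta_4-\zeta .
\end{gathered}
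\end{equation}
These linear forms have rank $9$. So the nine actions are a basis of $\pi_1(G)\otimes\Q$, and we regard $\xi_0,\dots,\zeta$ as the dual basis of $H^2_T(Y)$.

\subsection{The quadrics}\label{quad}
The following identities hold in $H^*_T(Y)$:
\begin{gather}
a_ia_j=b_ib_j=0\quad\text{if }D_i\cap D_j=\emptyset,\qquad e(a_i-b_i)=0,\label{easy}\\
[Z_i]=a_i(b_i-e),\qquad [Z_3]=(a_1+b_3+b_4-e)(a_5+b_2+b_3-e).\label{less}
\end{gather}
The second identity in \eqref{easy} holds because the two projections to $X$ agree on the exceptional divisor. For the first identity in \eqref{less}, note that on the divisor $\{p_2\in D_i\}$ the pull-back of $D_i$ from the second factor is $Z_i$ plus the exceptional divisor.

For the last identity, let $(f,g)\colon X\to\mathbb P^1\times\mathbb P^1$ be the contraction of $D_3$. The invariant fibres of $f$ are $D_1$ and $D_3+D_4$, and those of $g$ are $D_5$ and $D_2+D_3$. The diagonal of $\mathbb P^1\times\mathbb P^1$ has equivariant class $[0\times\mathbb P^1]+[\mathbb P^1\times\infty]$. So the two factors in \eqref{less} are the classes of the proper transforms of $\{f(p)=f(p')\}$ and $\{g(p)=g(p')\}$. These two divisors meet exactly in $Z_3$, and transversally at its generic point.

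Now substitute \eqref{coords}. The five products $a_ia_j$, the five products $b_ib_j$, the products $e(a_i-b_i)$ for $i=2,3,4$, and the difference of the two expressions for $[Z_3]$ give, up to sign,
\begin{align*}
q_1&=\zeta(\xi_0+\xi_1+\xi_2), & q_8&=\eta_0(\xi_0+\eta_3),\\
q_2&=\xi_4(\xi_0+\xi_1+\xi_2), & q_9&=\eta_0(\eta_2+\eta_4+\zeta),\\
q_3&=\xi_4\eta_4, & q_{10}&=\eta_3(\eta_2+\eta_4+\zeta),\\
q_4&=\eta_4(\eta_0+\eta_2+\eta_3), & q_{11}&=\xi_1(\eta_4-\eta_0),\\
q_5&=\zeta(\eta_0+\eta_2+\eta_3), & q_{12}&=\xi_1(\zeta-\eta_3),\\
q_6&=\eta_3(\xi_1+\xi_2+\xi_4-\zeta), & q_{13}&=\xi_1(\xi_0-\xi_4+\eta_3),\\
q_7&=\xi_0(\xi_1+\xi_2+\xi_4-\zeta), & q_{14}&=\xi_2(\xi_1+\eta_2)+\zeta(\eta_3-\xi_1).
\end{align*}
Here we have used $b_1(b_3+b_4)$ for $q_7$, in place of $b_1b_4$. Apart from $q_{12}$ and $q_{13}$, which are not proportional, each $q_j$ contains a monomial that occurs in no other. So the $q_j$ are independent, and they are the fourteen quadrics of Proposition \ref{koszul}. Moreover,
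\begin{equation}\label{Z}
[Z_2]=\eta_4(\eta_0-\xi_1),\qquad [Z_3]=\zeta(\eta_3-\xi_1),\qquad [Z_4]=\xi_4(\xi_0+\xi_1+\eta_3).
\end{equation}

\subsection{Proof of the main theorem}\label{proof}
Consider the following elements of the free graded Lie algebra on the nine generators. The last column is used only in the proof.
\[
\begin{array}{r@{\;=\;}l|l}
\rho_1&[x_0,y_0]-[y_0,y_3]&q_8\\
\rho_2&[x_2,y_2]-[x_1,x_2]&q_{14}\\
\rho_3&[x_2,y_3]-[x_4,y_3]&q_6\\
\rho_4&[x_1,y_0]+[x_1,y_4]&q_{11}\\
\rho_5&[x_2,z]-[x_0,x_2]-[x_0,z]&q_1,q_7\\
\rho_6&[y_0,z]-[y_0,y_2]-[y_2,z]&q_5,q_9\\
\rho_7&[x_0,x_4]-[x_0,x_2]-[x_2,x_4]&q_2,q_7\\
\rho_8&[y_0,y_4]-[y_0,y_2]-[y_2,y_4]&q_4,q_9\\
\rho_9&[x_0,x_4]-[x_0,x_1]-[x_1,x_4]&q_2,q_7,q_{13}\\
\rho_{10}&[y_3,y_4]-[y_2,y_3]-[y_2,y_4]&q_4,q_{10}\\
\rho_{11}&[x_2,y_3]+[y_3,z]-[x_2,y_2]-[y_2,y_3]-[y_2,z]&q_5,q_6,q_{10},q_{14}\\
\rho_{12}&[x_1,x_2]+[x_1,y_3]+[x_1,z]-[x_0,x_1]-[x_4,y_3]-[x_0,z]&q_1,q_6,q_7,q_{12},q_{13},q_{14}
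\end{array}
\]
We can now state the theorem in full.

\begin{mainthm}
Assume \eqref{range}. Then $G$ is connected, and $\pi_*(G)\otimes\Q$ is the quotient of the free graded Lie algebra on the degree one elements $x_0,x_1,x_2,x_4,y_0,y_2,y_3,y_4,z$ by the ideal generated by:
\begin{itemize}
\item[(a)] the brackets $[g,g]$ of the nine generators $g$, and the ten brackets
\[
[x_0,y_2],\ [x_0,y_3],\ [x_0,y_4],\ [x_1,y_2],\ [x_2,y_0],\ [x_2,y_4],\ [x_4,y_0],\ [x_4,y_2],\ [x_4,z],\ [y_4,z];
\]
\item[(b)] $\rho_1,\ \rho_2,\ \rho_5,\ \rho_6,\ \rho_9,\ \rho_{10},\ \rho_3+\rho_7,\ \rho_4+\rho_8,\ \rho_7+\rho_{11}+\rho_{12}$;
\item[(c)] $\rho_7$ and $\rho_8$, provided $c_1+c_2+c_3<1$;
\item[(d)] $\rho_{11}$, provided $c_2+c_3<c_1$.
\end{itemize}
If the inequality in \textup{(c)} or \textup{(d)} fails, the elements listed there are nonzero in $\pi_2(G)\otimes\Q$.
\end{mainthm}

When both inequalities hold, the relations are (a) and $\rho_1=\dots=\rho_{12}=0$. This is the list in \cite{AE}. The relations $[g,g]=0$ are implicit in the statement there, and explicit in the description of the Pontryagin ring that follows it.

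\begin{proof}
By Theorem \ref{model} and Proposition \ref{koszul}, $BG$ is simply connected and $A=H^*(BG)$ is a Koszul algebra generated by $H^2$. In particular $G$ is connected. Consider the Eilenberg--Moore spectral sequence of algebras $\Ext_A(\Q,\Q)\Rightarrow H_*(G;\Q)$. Since $A$ is Koszul, $\Ext^j$ lies in total degree $j$. So there are no differentials and no extension problems, and $H_*(G;\Q)$ is the quadratic dual of $A$ (see also \cite[Proposition 9.5]{ARS}).

By the Milnor--Moore theorem \cite{MM}, it follows that $\pi_*(G)\otimes\Q$ is generated in degree one. Its defining relations are the combinations of brackets of generators that are orthogonal to all the quadrics defining $A$. Here a quadric pairs with $[g,h]$ as its coefficient at the product of the variables dual to $g$ and $h$, doubled if $g=h$. The brackets of generators span a space of dimension $45$.

The space orthogonal to $q_1,\dots,q_{14}$ has dimension $31$. It contains the nineteen brackets in (a), since their monomials occur in no $q_j$. It also contains every $\rho_i$. Indeed, the last column of the table lists the quadrics that share a monomial with $\rho_i$, and in each case there are two shared monomials, whose contributions cancel. These $31$ elements are independent. Apart from $\rho_2$ and $\rho_3$, which are not proportional, each of them contains a bracket that occurs in no other. So they form a basis of this space.

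It remains to impose orthogonality to $[Z_i]$ for $i\in\Theta$. By \eqref{Z}, the only nonzero pairings of the $[Z_i]$ with our basis are
\[
[Z_2]:\ \rho_8\mapsto1,\ \rho_4\mapsto-1;\qquad
[Z_3]:\ \rho_{11}\mapsto1,\ \rho_{12}\mapsto-1;\qquad
[Z_4]:\ \rho_7\mapsto1,\ \rho_3\mapsto-1,\ \rho_{12}\mapsto-1 .
\]
So the $28$ elements in (a) and (b) are orthogonal to all three classes. The elements $\rho_8,\rho_{11},\rho_7$ complete them to a basis and are dual to $[Z_2],[Z_3],[Z_4]$. Hence $\rho_8$, $\rho_{11}$ and $\rho_7$ are relations exactly when $2\notin\Theta$, $3\notin\Theta$ and $4\notin\Theta$ respectively. This gives (c), (d) and the last assertion. There are $31-k$ independent relations, so $\pi_2(G)$ has rank $45-(31-k)=14+k$.
\end{proof}

\begin{remark}
One of the lost relations has a simple meaning. By (a), $2\rho_7=[x,x]$ for $x=x_0-x_2+x_4$. The class $x$ comes from $\lambda=(1,0)$ and the fixed point $(v_{45},v_{34})\in Z_4$. The corresponding circle action fixes a sphere of area $1-c_1-c_2-c_3$. When this number is not positive, the action no longer exists and the Samelson square of $x$ is nonzero.
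\end{remark}

\section{Applications}\label{appl}

\begin{corollary}
The Pontryagin ring $H_*(G;\Q)$ is the free associative algebra on the nine generators modulo the relations of Theorem \ref{main}, where $[g,h]=gh+hg$. Its Poincar\'e series is
\[
\frac{(1+t)^2}{(1-3t+t^2)(1-4t+t^2)-k\,t^2(1-t)^2}.
\]
The range \eqref{range} contains exactly four weak homotopy types of groups $G$, one for each value of $k$.
\end{corollary}

\begin{proof}
The first claim was shown in the proof of Theorem \ref{main}. By the proof of Proposition \ref{koszul}, $H_T^*(U)$ has Hilbert series
\[
h(t)=\frac{(1+3t+t^2)(1+4t+t^2)-k\,t^2(1+t)^2}{(1-t)^2}.
\]
Its Koszul dual has series $1/h(-t)$. Finally, $k$ determines $\Theta$ and hence $U$, and the rank of $\pi_2(G)$ determines $k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGK} M. Abreu, G. Granja and N. Kitchloo, \emph{Compatible complex structures on symplectic rational ruled surfaces}, Duke Math. J. 148 (2009).
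\bibitem{AM} M. Abreu and D. McDuff, \emph{Topology of symplectomorphism groups of rational ruled surfaces}, J. Amer. Math. Soc. 13 (2000).
\bibitem{ARS} A. Almousa, V. Reiner and S. Sundaram, \emph{Koszulity, supersolvability, and Stirling representations}, arXiv:2404.10858.
\bibitem{AE} S. Anjos and S. Eden, \emph{The homotopy Lie algebra of symplectomorphism groups of 3-fold blow-ups of $(S^2\times S^2,\sigma_{std}\oplus\sigma_{std})$}, arXiv:1702.03572. Our references are to the arXiv text.
\bibitem{AKP1} S. Anjos, J. K\k{e}dra and M. Pinsonnault, \emph{Embeddings of symplectic balls into the complex projective plane}, arXiv:2307.00556.
\bibitem{AKP2} S. Anjos, J. K\k{e}dra and M. Pinsonnault, \emph{Embedding more than 8 symplectic balls in $\mathbb{C}\mathrm{P}^2$}, arXiv:2605.24161.
\bibitem{ALLP} S. Anjos, J. Li, T.-J. Li and M. Pinsonnault, \emph{Stability of the symplectomorphism groups of rational surfaces}, arXiv:1911.00961.
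\bibitem{AP} S. Anjos and M. Pinsonnault, \emph{The homotopy Lie algebra of symplectomorphism groups of 3-fold blow-ups of the projective plane}, Math. Z. 275 (2013).
\bibitem{Ber} A. Berglund, \emph{Koszul spaces}, Trans. Amer. Math. Soc. 366 (2014).
\bibitem{BC} W. Bruns and A. Conca, \emph{Gr\"obner bases and determinantal ideals}, arXiv:math/0302058.
\bibitem{Bus} O. Buse, \emph{Negative inflation and stability in symplectomorphism groups of ruled surfaces}, J. Symplectic Geom. 9 (2011).
\bibitem{CPP} P. Chakravarthy, J. Payette and M. Pinsonnault, \emph{J-tamed inflation via tame to compatible deformations}, arXiv:2403.19110.
\bibitem{CDR} A. Conca, E. De Negri and M. E. Rossi, \emph{Koszul algebras and regularity}, arXiv:1211.4324.
\bibitem{Dot} V. Dotsenko, \emph{Homotopy invariants for $\overline{\mathcal M}_{0,n}$ via Koszul duality}, arXiv:1902.06318.
\bibitem{Gro} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).
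\bibitem{IS} S. Ivashkovich and V. Shevchishin, \emph{Gromov compactness theorem for stable curves}, arXiv:math/9903047.
\bibitem{LM} F. Lalonde and D. McDuff, \emph{$J$-curves and the classification of rational and ruled symplectic 4-manifolds}, in Contact and Symplectic Geometry, Cambridge Univ. Press, 1996.
\bibitem{LP} F. Lalonde and M. Pinsonnault, \emph{The topology of the space of symplectic balls in rational 4-manifolds}, Duke Math. J. 122 (2004).
\bibitem{LLW} J. Li, T.-J. Li and W. Wu, \emph{The symplectic mapping class group of $\mathbb{CP}^2\#n\overline{\mathbb{CP}}{}^2$ with $n\le4$}, Michigan Math. J. 64 (2015).
\bibitem{LL} T.-J. Li and A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001).
\bibitem{McD1} D. McDuff, \emph{Symplectomorphism groups and almost complex structures}, Monogr. Enseign. Math. 38 (2001).
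\bibitem{McD2} D. McDuff, \emph{The symplectomorphism group of a blow up}, Geom. Dedicata 132 (2008).
\bibitem{MP} D. McDuff and L. Polterovich, \emph{Symplectic packings and algebraic geometry}, Invent. Math. 115 (1994).
\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.
\bibitem{MM} J. Milnor and J. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).
\bibitem{Pin} M. Pinsonnault, \emph{Symplectomorphism groups and embeddings of balls into rational ruled 4-manifolds}, Compos. Math. 144 (2008).
\bibitem{Zha} W. Zhang, \emph{The curve cone of almost complex 4-manifolds}, Proc. London Math. Soc. 115 (2017).
\end{thebibliography}

\end{document}
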